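\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\begin{document}

\title[The maximal inequality for expansions with mass points]
{A short proof of the weighted maximal inequality for generalized Jacobi
expansions with mass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guadalupe, P\'erez, Ruiz and Varona determined the pairs of power weights for
which the maximal partial sum operator is bounded on $L^p(d\nu)$, when $\nu$ is
a generalized Jacobi weight plus finitely many point masses. We give a short
proof of their theorem. An identity between two orthogonal projections removes
all the masses at once, and no pointwise estimate of the kernels $L_n(x,a_i)$
is needed. We also give a short derivation of the case without masses, due to
Badkov, from the unweighted Carleson--Hunt theorem.
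\end{abstract}

\maketitle

\section{Introduction.}

Consider a finite positive measure $\nu$ on $[-1,1]$ with infinite support.
Write $S_nf$ for the partial sums of the expansion of $f$ in its orthonormal
polynomials, and $S^*f=\sup_n|S_nf|$. A weighted inequality
\[
 \|uS^*f\|_{L^p(d\nu)}\le C\|vf\|_{L^p(d\nu)}
\]
controls both the mean and the almost everywhere convergence of the expansion.
Mean convergence for Jacobi weights was settled by Pollard \cite{P} and
Muckenhoupt \cite{M}. Badkov \cite{B} treated generalized Jacobi weights $w$,
and obtained the maximal inequality with $u=v$. Mean convergence is now known
for wider classes of weights (see \cite{VX}) and for some discrete Sobolev
inner products (see \cite{CM}).

Our subject is the measure
\[
 d\nu=w\,dx+\sum_{i=1}^kM_i\delta_{a_i},\qquad M_i>0,\quad a_i\in[-1,1].
\]
For it, Guadalupe, P\'erez, Ruiz and Varona \cite[Theorem 5]{GPRV} found the
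exact conditions on two power weights $u$, $v$. Their proof splits $S_n$ into a
continuous and an atomic part. The continuous part is written, by induction on
$k$, as a convex combination of operators attached to $2^k$ modifications of
$w$, and Badkov's theorem is applied to each of them. The atomic part requires
the pointwise bounds for the kernels $L_n(x,a_i)$ proved in \cite{GPRV2}. We
know of no later proof.

We keep just one of those $2^k$ operators: the projection $R_n$ onto the
polynomials of degree at most $n$ that vanish at every $a_i$. The difference
$S_n-R_n$ can be written in terms of $R_n$ itself, $k$ fixed Lagrange
polynomials, and $k^2$ numbers which are bounded by Bessel's inequality. Hence a
bound for $\sup_n|R_nf|$ gives one for $S^*f$. The splitting, the induction and
the bounds of \cite{GPRV2} all become unnecessary.

In \cite{GPRV} Badkov's maximal inequality is quoted. We prove it as well, by
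moving from the Chebyshev weight to $w$ in finitely many steps, each controlled
by the same positive integral operator. Altogether we use three published
results, stated where they are needed: the Carleson--Hunt theorem, the standard
upper bound for generalized Jacobi polynomials without masses, and a lower bound
for orthonormal polynomials due to M\'at\'e, Nevai and Totik.

The plan is the following. Sect.~1 contains the identity for $S_n-R_n$. In
Sect.~2 we prove the theorem of \cite{GPRV}; a reader who accepts Badkov's
theorem can stop there. Sect.~3, which is independent of the other proofs, deals
with the case without masses.

\section{Notation and a formula for the partial sums.}

In this section $\nu$ is any finite positive measure on $[-1,1]$ with infinite
support, and $a_1,\dots,a_k$ are distinct points with $M_i=\nu(\{a_i\})>0$. Let
$\Pi_n$ be the space of polynomials of degree at most $n$, with $\Pi_n=\{0\}$
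for $n<0$. Let $P_n$ be the orthonormal polynomials of $\nu$, and put
\[
 \langle f,g\rangle=\int fg\,d\nu,\qquad
 S_nf=\sum_{m=0}^n\langle f,P_m\rangle P_m,\qquad
 L_n(x,y)=\sum_{m=0}^nP_m(x)P_m(y).
\]
Throughout, $1<p<\infty$ and $1/p+1/p'=1$. A star denotes the supremum in $n$ of
absolute values. Constants $C$ are independent of $n$, $f$ and the variables,
and $\sim$ means comparable up to such constants.

Set $q(x)=\prod_i(x-a_i)$, and let $\ell_i\in\Pi_{k-1}$ be the Lagrange
polynomials, $\ell_i(a_j)=\delta_{ij}$. Let $\widetilde P_m$ and
$\widetilde S_n$ be the orthonormal polynomials and the partial sums of
$q^2d\nu$. The orthogonal projection of $L^2(d\nu)$ onto $q\Pi_{n-k}$ is
\begin{equation}\label{R}
 R_nf=\sum_{0\le m\le n-k}\langle f,q\widetilde P_m\rangle\,q\widetilde P_m
     =q\,\widetilde S_{n-k}(f/q).
\end{equation}
This makes sense for all $f\in L^1(d\nu)$, and $R_n=0$ for $n<k$.

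\begin{lemma}\label{identity}
For $f\in L^1(d\nu)$ and $n\ge0$,
\begin{equation}\label{id}
 S_nf=R_nf+\sum_{i,j=1}^kL_n(a_i,a_j)\,\langle f-R_nf,\ell_j\rangle\,
 (\ell_i-R_n\ell_i).
\end{equation}
Moreover, $|L_n(a_i,a_j)|\le(M_iM_j)^{-1/2}$.
\end{lemma}

\begin{proof}
Since $q\Pi_{n-k}\subseteq\Pi_n$, we have $S_nR_n=R_nS_n=R_n$. Therefore
\[
 S_nf-R_nf=(I-R_n)S_n(I-R_n)f
 =\sum_{m=0}^n\langle f,(I-R_n)P_m\rangle\,(I-R_n)P_m .
\]
For $m\le n$, the polynomial $P_m-\sum_iP_m(a_i)\ell_i$ vanishes at every $a_i$
and lies in $q\Pi_{n-k}$ (it is zero if $m<k$). Thus
\[
 (I-R_n)P_m=\sum_iP_m(a_i)\,(I-R_n)\ell_i .
\]
Substituting this in both places and using the symmetry of $R_n$ gives
\eqref{id}. Bessel's inequality for $\chi_{\{a_i\}}$ reads
$M_i^2L_n(a_i,a_i)\le M_i$, and the last assertion follows by the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{transfer}
Let $\rho$ be a weight with $\rho\in L^p(d\nu)$ and $1/\rho\in L^{p'}(d\nu)$,
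and write $\|f\|=\|\rho f\|_{L^p(d\nu)}$. If $\|R^*f\|\le C\|f\|$ for all $f$,
then $\|S^*f\|\le C\|f\|$ for all $f$.
\end{lemma}

\begin{proof}
Polynomials have finite norm, and $\|g\|_{L^1(d\nu)}\le C\|g\|$ by H\"older's
inequality. So $|\langle f-R_nf,\ell_j\rangle|\le C\|f-R_nf\|\le C\|f\|$, and
Lemma~\ref{identity} gives
\[
 S^*f\le R^*f+C\|f\|\sum_{i=1}^k\bigl(|\ell_i|+R^*\ell_i\bigr).
\]
Now take norms, applying the hypothesis to $f$ and to each $\ell_i$.
\end{proof}

\begin{remark}
Finite rank formulas for the addition of masses go back to Uvarov \cite{U}. For
$k=1$, \eqref{id} is a rearrangement of \cite[Proposition 5]{GPRV2}, and $R_n$
occurs in \cite[Lemma 4]{GPRV}. What helps in the form \eqref{id} is that the
correction involves only $R_n$, applied to $f$ and to fixed polynomials.
\end{remark}

\section{The maximal operator for a generalized Jacobi weight plus masses.}

Let $T\subset[-1,1]$ be a finite set containing $\pm1$. A generalized Jacobi
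weight is a function
\[
 w(x)=h(x)\prod_{t\in T}|x-t|^{\gamma_t},\qquad \gamma_t>-1,
\]
where $h$ is positive and Dini continuous on $[-1,1]$, that is, its modulus of
continuity satisfies $\int_0^1\omega(h,\delta)\,d\delta/\delta<\infty$. Let
$d\nu=w\,dx+\sum_{i=1}^kM_i\delta_{a_i}$, with $k\ge0$, $M_i>0$ and distinct
$a_i\in[-1,1]$. Away from the mass points let
\[
 u(x)=\prod_{t\in T}|x-t|^{g_t},\qquad v(x)=\prod_{t\in T}|x-t|^{G_t},
 \qquad g_t,G_t\in\mathbb R,
\]
and let $u(a_i)$, $v(a_i)$ be arbitrary positive numbers. Put
$\kappa_{\pm1}=1/4$, $\kappa_t=1/2$ for the other $t\in T$, and
\[
 b_t=(\gamma_t+1)\Bigl(\frac1p-\frac12\Bigr),\qquad
 \lambda_t=\min\Bigl\{\kappa_t,\frac{\gamma_t+1}2\Bigr\}.
\]

\begin{theorem}[\cite{GPRV}]\label{main}
The following are equivalent:
\begin{enumerate}
\item[a)] $\|uS^*f\|_{L^p(d\nu)}\le C\|vf\|_{L^p(d\nu)}$ for all
$f\in L^1(d\nu)$;
\item[b)] $\|uS_nf\|_{L^p(d\nu)}\le C\|vf\|_{L^p(d\nu)}$ for all
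$f\in L^1(d\nu)$ and $n\ge0$;
\item[c)] for every $t\in T$,
\begin{equation}\label{cond}
 G_t+b_t<\lambda_t,\qquad g_t+b_t>-\lambda_t,\qquad G_t\le g_t .
\end{equation}
\end{enumerate}
When they hold, $vf\in L^p(d\nu)$ implies $f\in L^1(d\nu)$.
\end{theorem}

\begin{remark}
The inequalities \eqref{cond} are (7), (8) and (9) of \cite{GPRV}. Replacing $f$
by $v^{-1}f$ gives Theorem 5 and Corollary 6 of that paper. The intermediate
weight and the factor $|q|^{1-2/p}$ used below also come from there. The proof
of necessity follows the usual route of \cite{NR}, \cite{MNT}, \cite{GPRV1}.
\end{remark}

We need the next result, which is proved in Sect.~3.

\begin{theorem}[\cite{B}]\label{nomass}
Let $k=0$ and $\rho(x)=\prod_{t\in T}|x-t|^{r_t}$, where $|r_t+b_t|<\lambda_t$
for all $t\in T$. Then $\|\rho S^*f\|_{L^p(w)}\le C\|\rho f\|_{L^p(w)}$.
\end{theorem}

We also use \cite[Theorem 2]{MNT}: if a measure has support $[-1,1]$,
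orthonormal polynomials $P_n$, and absolutely continuous part $w\,dx$ with $w>0$
a.e., then for $1<r<\infty$ and every measurable $\phi$,
\begin{equation}\label{mnt}
 \|\phi\psi\|_{L^r(dx)}\le C_r\liminf_{n\to\infty}\|\phi P_n\|_{L^r(dx)},
 \qquad \psi=w^{-1/2}(1-x^2)^{-1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Near $t\in T$ we have $\psi\sim|x-t|^{\kappa_t-(\gamma_t+1)/2}$. Hence, for
$\rho=\prod_t|x-t|^{r_t}$, a comparison of exponents shows that
\begin{equation}\label{int}
\begin{aligned}
 \rho,\ \rho\psi\in L^p(w)&\iff r_t+b_t>-\lambda_t\ \text{ for all }t,\\
 1/\rho,\ \psi/\rho\in L^{p'}(w)&\iff r_t+b_t<\lambda_t\ \text{ for all }t.
\end{aligned}
\end{equation}

I) Assume c). We may suppose that every $a_i$ is in $T$, because \eqref{cond}
holds at an added interior point with $\gamma_t=g_t=G_t=0$. By \eqref{cond} there
are $r_t\in[G_t,g_t]$ with $|r_t+b_t|<\lambda_t$. Let
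$\rho=\prod_t|x-t|^{r_t}$ away from the mass points, and $\rho(a_i)=1$. Then
$u\le C\rho$ and $\rho\le Cv$, $\nu$-a.e. By \eqref{int}, $\rho\in L^p(d\nu)$
and $1/\rho\in L^{p'}(d\nu)$, which gives the last assertion of the theorem. By
Lemma~\ref{transfer}, a) will follow once $R^*$ is bounded in the norm
$\|\rho f\|_{L^p(d\nu)}$.

The measure $q^2d\nu=q^2w\,dx$ is a generalized Jacobi weight without masses.
Put $\widetilde\rho=\rho|q|^{1-2/p}$. Passing from $(w,\rho)$ to
$(q^2w,\widetilde\rho)$ adds $2$ to $\gamma_t$ and $1-2/p$ to $r_t$ at each mass
point $t$. This leaves $r_t+b_t$ unchanged and does not decrease $\lambda_t$. So
\eqref{R} and Theorem~\ref{nomass} give
\[
 \|\rho R^*f\|_{L^p(d\nu)}
 =\|\widetilde\rho\,\widetilde S^*(f/q)\|_{L^p(q^2w)}
 \le C\|\widetilde\rho f/q\|_{L^p(q^2w)}
 \le C\|\rho f\|_{L^p(d\nu)} .
\]
This proves a), and a) trivially implies b).

II) Assume b). Since $S_nf-S_{n-1}f=\langle f,P_n\rangle P_n$ (with
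$S_{-1}=0$), duality yields
\[
 \|uP_n\|_{L^p(d\nu)}\,\|v^{-1}P_n\|_{L^{p'}(d\nu)}\le C,\qquad n\ge0 .
\]
Taking $n=0$ gives $u\in L^p(w)$ and $1/v\in L^{p'}(w)$. Next apply \eqref{mnt}
with $(\phi,r)=(uw^{1/p},p)$ and with $(\phi,r)=(v^{-1}w^{1/p'},p')$. We get
$\|u\psi\|_{L^p(w)}\|\psi/v\|_{L^{p'}(w)}\le C$. Neither factor is zero, so both
are finite. By \eqref{int}, the first two inequalities in \eqref{cond} hold.

Finally, for every measurable set $A$ we have $S_n\chi_A\to\chi_A$ in
$L^2(d\nu)$, hence a.e.\ along a subsequence. Fatou's lemma gives
$\|u\chi_A\|_{L^p(d\nu)}\le C\|v\chi_A\|_{L^p(d\nu)}$. Thus $u\le Cv$ a.e.,
which means $G_t\le g_t$ for all $t$.
\end{proof}

\section{Generalized Jacobi weights without masses.}

Here we prove Theorem~\ref{nomass} from the following two facts.
\begin{enumerate}
\item[a)] The maximal operator of trigonometric Fourier series is bounded on
$L^p$ of the circle, $1<p<\infty$ (\cite{C}, \cite{H}).
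\item[b)] The orthonormal polynomials of a generalized Jacobi weight satisfy,
for $n\ge1$ and $|x|\le1$ (see \cite{B}, or \cite[Sect.~2]{VX}),
\begin{equation}\label{pn}
 |P_n(x)|\le C\prod_{t=\pm1}(|x-t|+n^{-2})^{-(2\gamma_t+1)/4}
 \prod_{t\in T\setminus\{\pm1\}}(|x-t|+n^{-1})^{-\gamma_t/2}.
\end{equation}
\end{enumerate}

We pass to the unit circle (compare \cite[Sect.~11.5]{S}), where endpoints play
no special role. Write $z=e^{i\theta}$, $x=\cos\theta$, and let $\|\cdot\|_p$
refer to arc length. Let $Z=\{\tau:|\tau|=1,\ \operatorname{Re}\tau\in T\}$ and
$\Delta(z)=\prod_{\tau\in Z}|z-\tau|$, so that
$\Delta(z)\sim\operatorname{dist}(z,Z)$. By a \emph{power weight} of orders
$c_\tau$ we mean a function $H(z)\prod_{\tau\in Z}|z-\tau|^{c_\tau}$ with $H$
positive and Dini continuous. Products and real powers of power weights are
power weights.

Since $2|x-\operatorname{Re}\tau|=|z-\tau||z-\bar\tau|$, the \emph{lift}
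$W(z)=w(x)|\sin\theta|$ of $w$ is a power weight. Its order $\Gamma_\tau>-1$ is
$\gamma_t$ above an interior point $t$, and $2\gamma_t+1$ at $t=\pm1$. Let $U_n$
be the orthogonal projection of $L^2(W)$ onto the trigonometric polynomials of
degree at most $n$, and let $K_n(z,\zeta)$ be its kernel. If $Q_j$ are the
orthonormal polynomials of $(1-x^2)w$, the functions
\begin{equation}\label{basis}
 2^{-1/2}P_j(\cos\theta),\qquad 2^{-1/2}\sin\theta\,Q_{j-1}(\cos\theta)
\end{equation}
have degree $j$ and form an orthonormal basis of the trigonometric polynomials.
In particular $U_n(f\circ\cos)=(S_nf)\circ\cos$.

Call a power weight $\sigma$ of orders $c_\tau$ \emph{admissible} for $W$ if
\begin{equation}\label{adm}
 \Bigl|c_\tau+\frac1p-\frac{\Gamma_\tau+1}2\Bigr|<\Lambda_\tau
 :=\frac12\min\{1,\Gamma_\tau+1\}\qquad(\tau\in Z).
\end{equation}
Then $\sigma\in L^p$ and $W/\sigma\in L^{p'}$. For $\sigma=\rho(x)W^{1/p}$,
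condition \eqref{adm} is exactly $|r_t+b_t|<\lambda_t$, with both sides doubled
at $t=\pm1$. So it is enough to prove, for every admissible $\sigma$, that
\begin{equation}\label{goal}
 \|\sigma U^*f\|_p\le C\|\sigma f\|_p .
\end{equation}

Given $z$ and $\zeta$, let $d_\tau\le D_\tau$ be the two numbers $|z-\tau|$ and
$|\zeta-\tau|$. Note that $|z-\zeta|/2\le D_\tau\le2$, and that all but at most
one of the $D_\tau$ exceed a fixed positive constant.

\begin{lemma}\label{kernel}
For $z,\zeta\notin Z$ with $z\ne\zeta$,
\[
 K^*(z,\zeta)\le\frac{C}{|z-\zeta|\sqrt{W(z)W(\zeta)}}
 \prod_{\tau\in Z}\Bigl(\frac{d_\tau}{D_\tau}\Bigr)^{\Lambda_\tau-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_j(z)=\prod_\tau\bigl(|z-\tau|+\frac1{j+1}\bigr)^{-\Gamma_\tau/2}$. By
\eqref{pn} for $w$ and $(1-x^2)w$, the functions \eqref{basis} are bounded by
$C\Phi_j$. Since $z$ is close to at most one $\tau$, we have
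$\Phi_j^2\le C\bigl(\frac{n+1}{j+1}\bigr)^\beta\Phi_n^2$ for $j\le n$, where
$\beta=\max\{0,-\min_\tau\Gamma_\tau\}<1$. Summing in $j$,
\[
 |K_n(z,\zeta)|\le C(n+1)\Phi_n(z)\Phi_n(\zeta).
\]

Next comes the Christoffel--Darboux argument. If $e$, $e'$ are basis elements,
the coefficient of $e(z)e'(\zeta)$ in $(z-\zeta)K_n(z,\zeta)$ is
\[
 \bigl(\chi_{\{\deg e'\le n\}}-\chi_{\{\deg e\le n\}}\bigr)
 \int z\,e(z)e'(z)W(z)\,|dz| .
\]
It has modulus at most $1$, and it vanishes unless the two degrees are $n$ and
$n+1$. Hence $|z-\zeta||K_n(z,\zeta)|\le C\Phi_n(z)\Phi_n(\zeta)$. With
$\eta=1/(n+1)$, the two bounds combine to
\[
 |K_n(z,\zeta)|\le\frac{C}{|z-\zeta|+\eta}
 \prod_\tau\bigl[(d_\tau+\eta)(D_\tau+\eta)\bigr]^{-\Gamma_\tau/2}.
\]
The factor indexed by $\tau$ is at most $(d_\tau D_\tau)^{-\Gamma_\tau/2}$ if
$\Gamma_\tau\ge0$, and at most $D_\tau^{-\Gamma_\tau}(1+\eta/D_\tau)$ if
$-1<\Gamma_\tau<0$. In both cases it is at most
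\[
 (d_\tau D_\tau)^{-\Gamma_\tau/2}(d_\tau/D_\tau)^{\Lambda_\tau-1/2}
 (1+\eta/D_\tau).
\]
Since $\prod_\tau(1+\eta/D_\tau)\le C(1+\eta/|z-\zeta|)$, the lemma follows.
\end{proof}

The next lemma is modelled on Stein's treatment of power weights for singular
integrals \cite{St}.

\begin{lemma}\label{schur}
If $\sigma_1$ and $\sigma_2$ are admissible for $W$, the integral operator $E$
with kernel
\[
 E(z,\zeta)=K^*(z,\zeta)\,W(\zeta)\,
 \Bigl|\frac{\sigma_1(z)}{\sigma_1(\zeta)}
      -\frac{\sigma_2(z)}{\sigma_2(\zeta)}\Bigr|
\]
is bounded on $L^p(|dz|)$.
\end{lemma}

\begin{proof}
Put $F(z,\zeta)=\Delta(z)^{1/p}E(z,\zeta)\Delta(\zeta)^{1/p'}$. The assertion is
that $F$ is the kernel of a bounded operator on $L^p(|dz|/\Delta)$. By Schur's
test, it suffices to bound $\int F\,|d\zeta|/\Delta(\zeta)$ and
$\int F\,|dz|/\Delta(z)$ uniformly. The estimates below are symmetric in $z$ and
$\zeta$, so we only consider the first integral.

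By \eqref{adm}, the orders of $\phi_i=\sigma_iW^{-1/2}\Delta^{1/p-1/2}$ have
modulus at most $\Lambda_\tau-\varepsilon$, for some $\varepsilon>0$. Let
$D=\min_\tau D_\tau\sim\prod_\tau D_\tau$. Lemma~\ref{kernel} gives
\[
 F(z,\zeta)\le\frac{CD}{|z-\zeta|}
 \Bigl|\frac{\phi_1(z)}{\phi_1(\zeta)}-\frac{\phi_2(z)}{\phi_2(\zeta)}\Bigr|
 \prod_\tau\Bigl(\frac{d_\tau}{D_\tau}\Bigr)^{\Lambda_\tau}.
\]

Where $|z-\zeta|\le D/2$, we have $d_\tau\ge D_\tau/2$ for all $\tau$, so
$\Delta(z)\sim\Delta(\zeta)\sim D$. Both quotients $\phi_i(z)/\phi_i(\zeta)$ are
$1+O\bigl(\omega(|z-\zeta|)+|z-\zeta|/D\bigr)$, for a Dini modulus $\omega$.
Therefore
\[
 \frac{F(z,\zeta)}{\Delta(\zeta)}
 \le C\,\frac{\omega(|z-\zeta|)}{|z-\zeta|}+\frac{C}{\Delta(z)},
\]
and the right side has bounded integral over $|z-\zeta|\le C\Delta(z)$.

Where $|z-\zeta|>D/2$, we use
$\phi_i(z)/\phi_i(\zeta)\le C\prod_\tau(d_\tau/D_\tau)^{\varepsilon-\Lambda_\tau}$
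to get
\[
 F(z,\zeta)\le C\prod_\tau\Bigl(\frac{d_\tau}{D_\tau}\Bigr)^\varepsilon
 \le C\min\Bigl\{\frac{\Delta(z)}{\Delta(\zeta)},
                 \frac{\Delta(\zeta)}{\Delta(z)}\Bigr\}^\varepsilon .
\]
As $\Delta\sim\operatorname{dist}(\cdot,Z)$, the integral of this against
$|d\zeta|/\Delta(\zeta)$ is at most
$C\int_0^\infty\min\{y,1/y\}^\varepsilon\,dy/y<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nomass}]
I) \emph{Changing the norm.} If $\sigma_1$ and $\sigma_2$ are admissible for
$W$, then
\[
 \sigma_1U^*(g/\sigma_1)\le\sigma_2U^*(g/\sigma_2)+E|g| .
\]
By Lemma~\ref{schur}, if \eqref{goal} holds for one admissible weight, it holds
for all of them. In that case we say that $W$ is \emph{good}. The weight $W=1$
is good by the Carleson--Hunt theorem, since $\sigma=1$ is admissible for it.

II) \emph{Changing the measure.} We adapt the device behind Korous's comparison
theorem \cite[Sect.~7.1]{S}. Let $V$ be a good lift, with projections $U_n^V$
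and orders $\Gamma_\tau^V$, and suppose that
$|\Gamma_\tau-\Gamma_\tau^V|<2\Lambda_\tau$ for all $\tau$. We claim that $W$ is
good. Take
\[
 \sigma_1=V^{1/2}\Delta^{1/2-1/p},\qquad \sigma_2=\sigma_1W/V .
\]
The left side of \eqref{adm} is $0$ for the pair $(\sigma_1,V)$. It is
$|\Gamma_\tau-\Gamma_\tau^V|/2$ for the pairs $(\sigma_1,W)$ and $(\sigma_2,W)$.
So all three pairs are admissible.

Let $\sigma_1f\in L^p$ and $f_n=f-U_n^Vf$. Then $U_nf-U_n^Vf=U_nf_n$. Also
$\int K_n(z,\zeta)f_n(\zeta)V(\zeta)\,|d\zeta|=0$, because $K_n(z,\cdot)$ has
degree at most $n$. Subtracting a multiple of this vanishing integral, we find
\[
 \sigma_1(z)\,U_nf_n(z)=\int K_n(z,\zeta)W(\zeta)
 \Bigl[\frac{\sigma_1(z)}{\sigma_1(\zeta)}
      -\frac{\sigma_2(z)}{\sigma_2(\zeta)}\Bigr]
 \sigma_1(\zeta)f_n(\zeta)\,|d\zeta| .
\]
Consequently, with $g=\sigma_1\sup_n|U_n^Vf|$,
\[
 \sigma_1U^*f\le g+E\bigl(\sigma_1|f|+g\bigr).
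\]
Since $V$ is good, $\|g\|_p\le C\|\sigma_1f\|_p$, and Lemma~\ref{schur} proves
the claim.

III) For $0\le s\le1$, $W^s$ is the lift of the generalized Jacobi weight
$w^s(1-x^2)^{(s-1)/2}$, and its numbers $\Lambda_\tau$ are at least those of
$W$. Choose an integer $m$ with $|\Gamma_\tau|/m<2\Lambda_\tau$ for all $\tau$.
Starting from $W^0=1$, step II shows in turn that
$W^{1/m},W^{2/m},\dots,W$ are good. This proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{GPRV2}

\bibitem[B]{B} V. M. Badkov, \emph{Convergence in the mean and almost everywhere
of Fourier series in polynomials orthogonal on an interval}, Math. USSR-Sb.
\textbf{24} (1974), 223--256.

\bibitem[C]{C} L. Carleson, \emph{On convergence and growth of partial sums of
Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem[CM]{CM} \'O. Ciaurri and J. M\'{\i}nguez, \emph{Fourier series of
Gegenbauer--Sobolev polynomials}, SIGMA \textbf{14} (2018), 024.

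\bibitem[GPRV]{GPRV} J. J. Guadalupe, M. P\'erez, F. J. Ruiz and J. L. Varona,
\emph{Weighted norm inequalities for polynomial expansions associated to some
measures with mass points}, Constr. Approx. \textbf{12} (1996), 341--360;
arXiv:math/9505214.

\bibitem[GPRV1]{GPRV1} \bysame, \emph{Weighted $L^p$-boundedness of Fourier
series with respect to generalized Jacobi weights}, Publ. Mat. \textbf{35}
(1991), 449--459.

\bibitem[GPRV2]{GPRV2} \bysame, \emph{Asymptotic behaviour of orthogonal
polynomials relative to measures with mass points}, Mathematika \textbf{40}
(1993), 331--344.

\bibitem[H]{H} R. A. Hunt, \emph{On the convergence of Fourier series},
Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ.
Press, 1968, 235--255.

\bibitem[MNT]{MNT} A. M\'at\'e, P. Nevai and V. Totik, \emph{Necessary
conditions for weighted mean convergence of Fourier series in orthogonal
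polynomials}, J. Approx. Theory \textbf{46} (1986), 314--322.

\bibitem[M]{M} B. Muckenhoupt, \emph{Mean convergence of Jacobi series}, Proc.
Amer. Math. Soc. \textbf{23} (1969), 306--310.

\bibitem[NR]{NR} J. Newman and W. Rudin, \emph{Mean convergence of orthogonal
series}, Proc. Amer. Math. Soc. \textbf{3} (1952), 219--222.

\bibitem[P]{P} H. Pollard, \emph{The mean convergence of orthogonal series III},
Duke Math. J. \textbf{16} (1949), 189--191.

\bibitem[St]{St} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer.
Math. Soc. \textbf{8} (1957), 250--254.

\bibitem[S]{S} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem[U]{U} V. B. Uvarov, \emph{The connection between systems of polynomials
orthogonal with respect to different distribution functions}, USSR Comput. Math.
Math. Phys. \textbf{9} (1969), no.~6, 25--36.

\bibitem[VX]{VX} P. V\'ertesi and Y. Xu, \emph{Mean convergence of orthogonal
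Fourier series and interpolating polynomials}, arXiv:math/0401415.

\end{thebibliography}

\end{document}
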